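# Structure of spaces with Bakry-Émery Ricci curvature bounded below and bounded potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study noncollapsed Gromov-Hausdorff limits of manifolds with $\mathrm{Ric}+\mathrm{Hess} f$ bounded below, assuming a bound on $f$ and none on $\nabla f$. We prove that all tangent cones are metric cones, that the volume converges, and that the complement of the regular set has codimension at least two. Each singular stratum is rectifiable, and the quantitative strata satisfy the sharp volume estimate. In dimensions $n\ge3$, the cone theorem fails once $f$ is allowed to be unbounded, however slowly it grows.

## 0. Introduction

For noncollapsed limits of $n$-manifolds with a lower Ricci bound, Cheeger and Colding [CC1], [CC2] showed that tangent cones are metric cones. This leads to the following stratification, whose quantitative form is due to Cheeger and Naber [CN1].

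**Definition 0.1.** A ball $B_x(r)$ is *$(k,\epsilon)$-symmetric* if its pointed Gromov-Hausdorff distance from the $r$-ball about the vertex of some metric cone $\mathbb R^k\times C(Z)$ is less than $\epsilon r$. For $0<r<1$, put
$$\mathcal S_k^{\epsilon,r}=\{x:\ \text{no } B_x(s) \text{ with } r\le s<1 \text{ is } (k+1,\epsilon)\text{-symmetric}\},\qquad \mathcal S_k^{\epsilon,0}=\bigcap_{r>0}\mathcal S_k^{\epsilon,r}.$$
Let $\mathcal S_k$ be the set of points at which no tangent cone splits off $\mathbb R^{k+1}$. Let $\mathcal R$ be the set of points at which every tangent cone is $\mathbb R^n$.

Cheeger and Colding proved $\dim\mathcal S_k\le k$. Cheeger, Jiang and Naber [CJN] proved that $\mathcal S_k$ is $k$-rectifiable and found the sharp volume bound for $\mathcal S_k^{\epsilon,r}$.

Wang and Zhu [WZ] extended the cone theorem, volume convergence and the dimension estimates to a lower bound on $\mathrm{Ric}^f=\mathrm{Ric}+\mathrm{Hess}f$, assuming $|\nabla f|\le A$. Q. S. Zhang and M. Zhu [ZZ1] allowed $|\nabla f|\le A\,d(\cdot,O)^{-\alpha}$ with $\alpha<1$. They also treated nongradient vector fields, which we do not consider. Both hypotheses make $f$ uniformly Hölder continuous, so that it disappears after blowing up. For merely bounded $f$, the comparison theorems of Wei and Wylie [WW] and the almost splitting theorem of Jaramillo [Ja] are available. To our knowledge, the cone theorem has not been proved in that case.

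For $n\ge2$, let $\mathcal N(A,\Lambda,v)$ be the class of complete pointed manifolds $(M^n,g;p)$ carrying a smooth function $f$ such that
$$\mathrm{Ric}^f\ge-(n-1)\Lambda^2g,\qquad \mathrm{vol}(B_p(1))\ge v>0,\qquad |f(x)-f(y)|\le A\ \text{ if } d(x,y)\le1 .$$
The last condition holds if $|f|\le A/2$, and also if $|\nabla f|\le A$. The class is precompact. Throughout, $(Y;p)$ is a pointed Gromov-Hausdorff limit of a sequence $(M_i,g_i;p_i)$ in this class. The sequence may be constant.

**Theorem 0.2.** *Every tangent cone of $Y$ is a metric cone with vertex at the base point. With the measure $\mathcal H^n$, it is an $\mathrm{RCD}(0,n)$ space.*

**Theorem 0.3.** *For $0\le k\le n$, $\epsilon>0$ and $0<r<1$,*
$$\mathcal H^n\big(\{x\in B_p(1): d(x,\mathcal S_k^{\epsilon,r})<r\}\big)\le C(n,A,\Lambda,v,\epsilon)\,r^{n-k}.$$
*In particular $\mathcal H^k(\mathcal S_k^{\epsilon,0}\cap B_p(1))\le C$. Moreover, up to an $\mathcal H^k$-null set, $\mathcal S_k$ is a countable union of bi-Lipschitz images of subsets of $\mathbb R^k$.*

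**Theorem 0.4.** *The Riemannian measures of $M_i$ converge to $\mathcal H^n$ on $Y$. Furthermore, $\mathcal S_{n-1}=\mathcal S_{n-2}$ and $\dim_{\mathcal H}(Y\setminus\mathcal R)\le n-2$.*

We know of no earlier proof of Theorem 0.3 even under $|\nabla f|\le A$. For two-sided bounds, we remove the gradient hypothesis from the codimension four theorem of [ZZ2] and strengthen its conclusion.

**Theorem 0.5.** *If also $|\mathrm{Ric}^{f_i}|\le(n-1)\Lambda^2$, then $|\nabla f_i|\le C(n,A,\Lambda)$. If moreover $n\ge4$ and all unit balls have volume at least $v$, then $Y\setminus\mathcal R$ is $(n-4)$-rectifiable and $\mathcal H^{n-4}(B_p(1)\setminus\mathcal R)\le C(n,A,\Lambda,v)$.*

The following examples show that the bound on $f$ is needed, and that bounded potentials allow behaviour which a gradient bound excludes.

**Proposition 0.6.** *For $n\ge3$ there are noncollapsed sequences with $\mathrm{Ric}^{f_i}\ge0$ of each of the following kinds.*

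*(a) For any prescribed nonincreasing $\xi\ge0$ with $\xi(0+)=\infty$, one has $-C\le f_i\le C+\xi(d(p_i,\cdot))$, and some tangent cone of the limit is not a metric cone.*

*(b) One has $|f_i|\le C$, and the limit has both $\mathbb R^n$ and a nonflat cone as tangent cones at one point.*

In (b) the volume ratio has no limit as the radius tends to zero, so the volume monotonicity used in [WZ] and [ZZ1] is unavailable. The example also shows that $Y\setminus\mathcal R$ can be larger than $\mathcal S_{n-2}$. We do not know whether this larger set is rectifiable.

In place of the volume ratio we use the entropy of Ni [Ni], whose weighted version under finite-dimensional curvature bounds is due to X.-D. Li [Li]. Adding twice the heat kernel average of $f$ makes it monotone, with no error term involving $\nabla f$. Where it is nearly constant, we show that $f$ is weakly nearly constant. A similar route to tangent cones, through a monotone heat quantity and RCD theory, was taken for Kato limits in [CMT].

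The plan for Theorem 0.3 comes from [CJN] and [NV]: entropy drops control splitting functions linearly, and a summable drop keeps these functions nondegenerate. We carry it out with a lemma on products of contractions and a stopping time in the style of [DS], without neck regions. Heat coordinates are also used for singular strata of Ricci flows in [HC].

Section 1 contains the monotonicity formula, and Section 2 treats the potential on blow-up limits. Theorem 0.2 is proved in Section 3. Section 4 gives the splitting estimates. Theorems 0.3 and 0.4 are proved in Sections 5 and 6. The two appendices prove Theorem 0.5 and Proposition 0.6.

## 1. Heat kernel estimates and a monotonicity formula

Balls are closed, and a *dyadic* radius is a number $2^{-j}$ with $j\ge2$. A set is *$r$-separated* if its mutual distances exceed $r$. Constants may depend on $n,A,\Lambda,v$. Centres of balls lie in $B_p(5)$ whenever noncollapsing is used. This loses nothing, since moving $p$ only changes $v$.

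Put $\lambda=\max\{1,(n-1)\Lambda^2\}$, $d\mu=e^{-f}d\mathrm v$, $\mathrm{div}_f=e^f\,\mathrm{div}\,e^{-f}$ and $L=\mathrm{div}_f\nabla$. For $\kappa\in\{0,1\}$ define
$$G_\kappa(u)=|\mathrm{Hess}\,u-\kappa g|^2+(\mathrm{Ric}^f+\lambda g)(\nabla u,\nabla u)\ge0,\qquad G=G_0 .$$
The Bochner identities are
$$\nabla Lu=\mathrm{div}_f\mathrm{Hess}\,u-\mathrm{Ric}^f(\nabla u),\qquad \tfrac12L|\nabla u|^2-\langle\nabla u,\nabla Lu\rangle=G(u)-\lambda|\nabla u|^2. \tag{1.1}$$
Let $P_t=e^{tL}$ have kernel $H_t$ with respect to $\mu$, and put $d\nu_{x,t}=H_t(x,\cdot)\,d\mu$.

The volume comparison of [WW] and the segment inequality of [Ja] use only the oscillation of $f$ on the ball concerned. So doubling and the Poincaré inequality hold uniformly at bounded scales. By [Sa, Chapter 5], the parabolic Harnack inequality holds at those scales, and for $t\le1$
$$C^{-1}e^{-Cd(x,y)^2/t}\le\mu(B_x(\sqrt t))\,H_t(x,y)\le Ce^{-d(x,y)^2/5t}. \tag{1.2}$$
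If a solution of the heat equation is bounded on a parabolic cylinder, then $Lu=\partial_tu$ is bounded in the interior, by the energy and mean value inequalities.

The lower bound on $\mathrm{Ric}^f$ gives, for $t\le1$ (see [BGL, §§3.2, 4.7, 5.5]),
$$|\nabla P_tu|^2\le e^{2\lambda t}P_t|\nabla u|^2,\qquad \mathrm{Var}_{\nu_{x,t}}(u)\le Ct\int|\nabla u|^2d\nu_{x,t}. \tag{1.3}$$
It also gives $t|\nabla\log P_tu|^2\le C\log(\sup u/P_tu)$ for bounded $u>0$. With (1.2), this shows that $\varphi=-\log H_t(x,\cdot)$ satisfies
$$t|\nabla\varphi|^2\le C\big(1+d(x,\cdot)^2/t\big). \tag{1.4}$$

Integrations by parts against $\nu_{x,t}$ are justified with cutoffs $\chi^2$, $|\nabla\chi|\le1$, that exhaust $M$. Error terms containing a Hessian are first absorbed by the term $\chi^2G$, which proves that $G$ is integrable in space-time. All errors then tend to zero by (1.2) and (1.4), since $f$ grows at most linearly and $\mu$ at most exponentially.

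Fix $x$, and write $\nu=\nu_{x,t}$ and
$$h_{x,t}=2t\varphi,\qquad S=\int\varphi\,d\nu,\qquad I=\int|\nabla\varphi|^2d\nu,\qquad F=\int f\,d\nu .$$
By (1.4) there is a constant $C_0$ with $1+2tI\le C_0$.

**Proposition 1.1.** *For $0<t\le1$, the function $W(x,t)=tI+S+2F-\frac n2\log t-C_0\lambda t$ satisfies*
$$-\partial_tW\ge\lambda+\frac1{2t}\int G_1(h_{x,t})\,d\nu_{x,t}.$$

*Proof.* We have
$$(\partial_t-L)(H\varphi)=H|\nabla\varphi|^2,\qquad(\partial_t-L)(H|\nabla\varphi|^2)=-2H\big(G(\varphi)-\lambda|\nabla\varphi|^2\big).$$
Hence $S'=I$ and $I'=2\lambda I-2\int G(\varphi)\,d\nu$. For the unweighted Laplacian,
$$\int\Delta\varphi\,d\nu=\int L\varphi\,d\nu-\int\langle\nabla f,\nabla H\rangle d\mu=I+F'.$$
Therefore
$$\frac1{2t}\int G_1(h_{x,t})\,d\nu=2t\int G(\varphi)\,d\nu-2\int\Delta\varphi\,d\nu+\frac n{2t}=-tI'-2I-2F'+\frac n{2t}+2\lambda tI.$$
The right side equals $-\partial_tW-\lambda(C_0-2tI)$. ∎

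Define
$$\Theta(x,r)=\frac1{r^2}\int_{r^2}^{2r^2}W(x,t)\,dt,\qquad D(x,r)=\Theta(x,r)-\Theta(x,2r),$$
and, for dyadic $r$,
$$\mathcal D(x,r)=\sum_{s\text{ dyadic}}\min\{r/s,s/r\}\,D(x,s).$$
Since $D(x,r)\ge W(x,2r^2)-W(x,4r^2)$,
$$D(x,r)\ge2\lambda r^2+\int_{2r^2}^{4r^2}\!\!\int G_1(h_{x,t})\,d\nu_{x,t}\,\frac{dt}{2t}. \tag{1.5}$$

**Lemma 1.2.** *For $x\in B_p(5)$ and $r\le1$,*
$$C^{-1}r^n\le\mathrm{vol}(B_x(r))\le Cr^n,\qquad\sum_{s\text{ dyadic}}\mathcal D(x,s)\le C_* . \tag{1.6}$$
*For fixed dyadic $r$, the functions $\mathcal D(\cdot,r)$ are equicontinuous over the class.*

*Proof.* By (1.2), $S=\log\mu(B_x(\sqrt t))+O(1)$ and $F=f(x)+O(1)$. The average of $tI+S=(tS)'$ over $[r^2,2r^2]$ is $2S(2r^2)-S(r^2)$. Thus
$$\Theta(x,r)=\log\big(r^{-n}\mathrm{vol}(B_x(r))\big)+f(x)+O(1).$$
Now $\Theta$ decreases in $r$. Comparing with $r\to0$ and with $r=1/2$ gives the volume bounds, and telescoping gives the bound on the sum. By (1.4) and the symmetry of $H_t$, both $S$ and $F$ are $C/\sqrt t$-Lipschitz in $x$. Hence $D(\cdot,s)$ is bounded and $C/s$-Lipschitz. ∎

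After passing to a subsequence, we therefore obtain continuous functions $\mathcal D(\cdot,r)$ on $Y$ with the same bound on their sum. The limit of the Riemannian measures is locally comparable to $\mathcal H^n$.

## 2. Hessian estimates and the potential on blow-up limits

A *blow-up sequence at $(x_i,r_i)$*, where $r_i\to0$, is a sequence $(M_i,r_i^{-2}g_i,f_i-f_i(x_i);x_i)$ obtained from members of the class. We keep the same notation for rescaled objects, so that $\lambda$ becomes $\lambda_i=r_i^2\lambda\to0$. We pass to subsequences freely.

The sequence converges in the measured sense to an $\mathrm{RCD}(0,\infty)$ space $(X,d,\mathfrak m;x)$, and the heat flows converge [GMS]. The limit is Ahlfors $n$-regular and satisfies a Poincaré inequality at all scales.

Write $w_i\rightharpoonup w$ if the $w_i$ are locally uniformly bounded and $w_i\mu_i\to w\mathfrak m$ weakly. We may assume $f_i\rightharpoonup f_\infty$, where $|f_\infty|\le A$. Write $u_i\Rightarrow u$ if the $u_i$ are smooth and converge locally uniformly, with $|\nabla u_i|$ and $|Lu_i|$ locally uniformly bounded. We use the following standard consequences of [GMS] and [AH].

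* A *test function* is $\psi=\int\vartheta(s)P_sa\,ds$, with $\vartheta\in C_c^\infty(0,\infty)$ and $a\in C_c(X)$. Extend $a$ to a space in which the convergence is realized, and define $\psi_i$ on $M_i$ by the same formula. Then $\psi_i$ and $L\psi_i$ are uniformly bounded and uniformly Lipschitz. They converge locally uniformly and strongly in $W^{1,2}$.
* Every $\zeta\in\mathrm{Lip}_c(X)$ is a uniform and strong $W^{1,2}$ limit of uniformly Lipschitz functions $\zeta_i$ with uniformly bounded supports.
* Strong $W^{1,2}$ convergence implies strong $L^1$ convergence of inner products of gradients.
* If $u_i\Rightarrow u$, then $Lu_i\rightharpoonup Lu$. Applying this to $u_i^2$ gives $|\nabla u_i|^2\rightharpoonup|\nabla u|^2$.

**Lemma 2.1.** *If $u_i\Rightarrow u$ and $G_\kappa(u_i)\to0$ in $L^1_{loc}$, then $Lu+\kappa f_\infty$ is constant.*

*Proof.* For a compactly supported vector field $V$ we have $\int f\,\mathrm{div}_fV\,d\mu=-\int\mathrm{div}V\,d\mu$. Together with (1.1), this gives
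$$\int(Lu_i+\kappa f_i)\,\mathrm{div}_fV\,d\mu_i=\int\big[\langle\mathrm{Hess}\,u_i-\kappa g,\nabla V\rangle+\mathrm{Ric}^f(\nabla u_i,V)\big]d\mu_i .$$
Take $V=\zeta_i\nabla\psi_i$. The integrals $\int G(\psi_i)=\int[(L\psi_i)^2+\lambda_i|\nabla\psi_i|^2]$ are bounded. So the right side tends to zero, by Cauchy-Schwarz applied also to the nonnegative form $\mathrm{Ric}^f+\lambda_ig$. Thus $w=Lu+\kappa f_\infty$ satisfies
$$\int\zeta w\,L\psi\,d\mathfrak m=-\int w\langle\nabla\zeta,\nabla\psi\rangle\,d\mathfrak m .$$
By density this holds for all $\psi$ in the domain of $L$. Taking $\psi=P_{2s}(\zeta w)$ bounds $\|\nabla P_s(\zeta w)\|_2$ as $s\to0$, so $w\in W^{1,2}_{loc}$. The identity now reads $\int\zeta\langle\nabla w,\nabla\psi\rangle\,d\mathfrak m=0$ for all $\psi\in W^{1,2}$. Hence $\nabla w=0$. ∎

**Lemma 2.2.** *If $f_\infty$ is constant, then $X$ is $\mathrm{RCD}(0,n)$ and $\mathfrak m=c\,\mathcal H^n$.*

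*Proof.* Let $u$ and $\psi\ge0$ be test functions, and let $\zeta\in\mathrm{Lip}_c(X)$. Pointwise,
$$nG(u_i)\ge(\Delta u_i)^2\ge2\zeta_i\Delta u_i-\zeta_i^2 .$$
Since $f_\infty$ is a constant,
$$\int\psi_i\zeta_i(\Delta u_i-Lu_i)\,d\mu_i=-\int(f_i-f_\infty)\,\mathrm{div}_f(\psi_i\zeta_i\nabla u_i)\,d\mu_i .$$
This tends to zero, because the first factor tends to zero weakly and the second converges strongly. By (1.1),
$$\int\Big[\tfrac12L\psi\,|\nabla u|^2-\psi\langle\nabla u,\nabla Lu\rangle\Big]d\mathfrak m\ge\frac1n\int\psi\,(2\zeta Lu-\zeta^2)\,d\mathfrak m .$$
Let $\zeta\to Lu$ in $L^2$. By density of test functions we obtain the Bochner inequality $\mathrm{BE}(0,n)$, which on an $\mathrm{RCD}(0,\infty)$ space is equivalent to $\mathrm{RCD}(0,n)$ [EKS]. On an Ahlfors $n$-regular $\mathrm{RCD}(0,n)$ space, the measure is a multiple of $\mathcal H^n$ [BGHZ]. ∎

## 3. Existence of metric cones

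**Proposition 3.1.** *Suppose $\mathcal D(x_i,r_i)\to0$. Then $r_i\to0$, and the blow-up limit $X$ is an $\mathrm{RCD}(0,n)$ metric cone with vertex $x$ and measure $c\,\mathcal H^n$. In the rescaled metrics,*
$$h_{x_i,t}-h_{x_i,t}(x_i)\to\tfrac12d(x,\cdot)^2$$
*locally uniformly on $X\times(0,\infty)$.*

*Proof.* By Section 1, $h_{x_i,t}\Rightarrow h_t=-2t\log H_t(x,\cdot)$, with bounds locally uniform in $t$. By (1.5) we have $r_i\to0$, and we may assume $G_1(h_{x_i,t})\to0$ in $L^1_{loc}$ for almost every $t>0$. For such $t$, Lemma 2.1 shows that
$$Lh_t+f_\infty\ \text{ is constant on }X. \tag{3.1}$$

On $M_i$, the heat equation for $h=h_{x_i,t}$ reads
$$\partial_th=Lh-\frac b{2t},\qquad b=|\nabla h|^2-2h .$$
Here $|\nabla b|\le2|\nabla h|\,G_1(h)^{1/2}$. By the Poincaré inequality, $b$ converges to a constant for almost every $t$. So for almost every $t$, the weak limit of $\partial_th+f_i$ is constant in space. Integrating in time with dominated convergence, we find that
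$$h_t-h_s+(t-s)f_\infty\ \text{ is constant on }X\quad\text{for all }s,t>0. \tag{3.2}$$

By (3.1) and (3.2), $f_\infty$ is locally Lipschitz and $Lf_\infty$ is a constant $c$. Since $f_\infty$ is bounded, the Caccioppoli inequality bounds the mean of $|\nabla f_\infty|^2$ on $B_x(2R)$ by $C(|c|+R^{-2})$. Testing $Lf_\infty=c$ against a cutoff then gives $|c|\le CR^{-1}(|c|+R^{-2})^{1/2}$, so $c=0$. Doubling and Poincaré at all scales imply the Liouville property for bounded harmonic functions. Hence $f_\infty$ is constant, and Lemma 2.2 applies.

Now (3.2) gives $H_t(x,\cdot)=a(t)e^{-h/2t}$ for one function $h$ with $h(x)=0$. The sharp Gaussian bounds of [JLZ] imply $-4t\log H_t\to d^2$ as $t\to0$. So $h=d(x,\cdot)^2/2$.

Since $Lh$ is constant, the heat equation shows that $a(t)$ is a multiple of a power of $t$. By (1.2) and Ahlfors regularity, $a(t)=c\,t^{-n/2}$. Thus $\int e^{-d(x,\cdot)^2/4t}d\mathfrak m=c^{-1}t^{n/2}$, and uniqueness of the Laplace transform gives $\mathfrak m(B_x(r))=c'r^n$ for all $r$. An $\mathrm{RCD}(0,n)$ space with this property is a metric cone with vertex $x$ [DG]. ∎

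*Proof of Theorem 0.2.* Up to a scaling factor, any tangent cone at $y\in Y$ is a limit along dyadic radii $r_j\to0$. By (1.6), $\mathcal D(y,r_j)\to0$. A diagonal sequence of the $M_i$ therefore satisfies Proposition 3.1 and converges to this tangent cone. ∎

We also need the usual cone splitting principle. By the splitting theorem [Gi], a cone as in Proposition 3.1 has the form $\mathbb R^l\times C(Z)$, where $C(Z)$ contains no line. Call $\mathbb R^l\times\{o\}$ its *spine*. At a point off the spine, tangent cones split off $\mathbb R^{l+1}$. They are metric cones by Theorem 0.2, since $X$ is itself a limit of the kind considered. A cone is its own tangent cone at a vertex, so every vertex lies on the spine.

## 4. Splitting estimates

Let $\mathcal V$ be the space of smooth functions on $M$ whose gradient has polynomial growth, modulo constants. Define
$$\|u\|_{x,r}^2=e^{2\lambda r^2}\int|\nabla u|^2d\nu_{x,r^2},\qquad T_r=P_{3r^2/4}.$$
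These norms are scale invariant if $u$ is scaled like a distance. For $u_s=P_{t-s}u$, (1.1) gives
$$\frac d{ds}\|u_s\|^2_{x,\sqrt s}=2e^{2\lambda s}\int G(u_s)\,d\nu_{x,s}. \tag{4.1}$$
So $T_r$ is a contraction from $\|\cdot\|_{x,r}$ to $\|\cdot\|_{x,r/2}$. For $u\in\mathcal V^k$ and $c\in\mathbb R^k$, write $u^c=\sum c_au^a$.

**Lemma 4.1.** *On a blow-up sequence, let $u_i\in\mathcal V^k$ satisfy $\|u_i^c\|_{x_i,1}\to|c|$ and $\|T_1u_i^c\|_{x_i,1/2}\to|c|$ for all $c$. Then $k\le n$.*

*If $X$ is $\mathrm{RCD}(0,n)$, then $X=\mathbb R^k\times X'$. If $k=n$, then $X=\mathbb R^n$ with no further assumption. In either case, if the $u_i$ are uniformly Lipschitz, then $P_1u_i-P_1u_i(x_i)$ subconverges locally uniformly to the projection onto $\mathbb R^k$.*

*Proof.* Normalize $P_1u_i(x_i)=0$, and put $u_{i,s}=P_{1-s}u_i$. The Harnack inequality gives $H_{1-s}(y,\cdot)\le CH_1(x_i,\cdot)$, locally uniformly in $y$ and in $s\in(0,1)$. By (1.3), $u_{i,s}$ and its gradient are locally bounded. Hence so is $Lu_{i,s}$.

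By (4.1) we can fix $s\in(1/4,1)$ such that $\int G(u^c_{i,s})\,d\nu_{x_i,s}\to0$ for all $c$, and $u_{i,s}\Rightarrow u$. Apply the Poincaré inequality in (1.3) to $|\nabla u^c_{i,s}|$ and polarize. This gives
$$\langle\nabla u^a_{i,s},\nabla u^b_{i,s}\rangle\to\delta_{ab}\quad\text{in }L^2_{loc}.$$
So $k\le n$, and the $\nabla u^a$ are orthonormal. By Lemma 2.1, $Lu^a$ is constant. Testing against cutoffs on large balls shows that this constant is zero.

On an $\mathrm{RCD}(0,n)$ space, harmonic functions with orthonormal gradients are the coordinates of a Euclidean factor ([Gi], [ABS, Lemma 1.21]). If $k=n$, then $G_1(|u_{i,s}|^2/2)\to0$ in $L^1_{loc}$ and $L(|u|^2/2)=n$. Lemmas 2.1 and 2.2 then show that $X$ is $\mathrm{RCD}(0,n)$, so $X=\mathbb R^n$. Finally, in the uniformly Lipschitz case, (1.2) gives $P_1u_i=P_su_{i,s}\to P_su=u$. ∎

**Lemma 4.2.** *Suppose a blow-up limit is a metric measure product $\mathbb R^k\times X'$, with projection $\pi$. Choose maps $b_i$ with $1$-Lipschitz components that converge locally uniformly to $\pi$, and put $u_i=P_1b_i$. Then $P_tb_i\Rightarrow\pi$ for each $t>0$. For each $\rho\in(0,1]$,*
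$$\|P_{1-\rho^2}u_i^c\|_{y,\rho}\to|c|$$
*uniformly for $y$ in bounded sets.*

*Proof.* The first claim follows from $P_t\pi=\pi$ and the estimates of Section 1. So $|\nabla P_tb_i^c|^2\rightharpoonup|c|^2$. These functions are globally bounded by (1.3). The heat kernels converge locally uniformly and have uniformly small tails, which gives the second claim. ∎

The next lemma takes the place of the transformation and nondegeneration theorems of [CN2] and [CJN].

**Lemma 4.3.** *Let $T_j:V_j\to V_{j+1}$, $0\le j\le m+1$, be linear contractions of inner product spaces, and put $Q_j(z)=|z|^2-|T_jz|^2$. Let $0<\gamma<1$ and $0\le e_j\le\gamma/4$. Assume that for $0\le j\le m$:*

*(a) every $(k+1)$-dimensional subspace of $V_j$ contains a unit vector with $Q_j\ge\gamma$;*

*(b) there is a $k$-dimensional subspace $A_j\subset V_j$ on which $|T_{j+1}T_jz|^2\ge(1-e_j)|z|^2$.*

*If $|z_0|=1$ and $z_{j+1}=T_jz_j$, then*
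$$1-|z_{m+1}|^2\le C(\gamma)\Big(Q_0(z_0)+\sum_{j\le m}e_j\Big).$$
*If $Q_0(z_0)$ and all $e_j$ are at most $\theta\le\theta_0(\gamma)$, then $Q_j(z_j)\le C(\gamma)\theta|z_j|^2$ for $j\le m$.*

*Proof.* The function $q_j=\sqrt{Q_j}$ is a seminorm bounded by the norm. For $a\in A_j$, both $q_j(a)$ and $q_{j+1}(T_ja)$ are at most $\sqrt{e_j}\,|a|$.

For $w\perp A_j$, apply (a) to $A_j+\mathbb Rw$. This gives $q_j(w)\ge\frac12\sqrt\gamma\,|w|$. Hence $|T_jw|\le\rho|w|$, where $\rho=\sqrt{1-\gamma/4}$. It also follows that, for every $z$,
$$\mathrm{dist}(z,A_j)\le2\gamma^{-1/2}\big(q_j(z)+\sqrt{e_j}\,|z|\big). \tag{4.2}$$

Put $d_j=\mathrm{dist}(z_j,A_j)$, and decompose $z_j=a+w$ orthogonally. Applying (4.2) to $T_ja$ when $j<m$, we get
$$d_{j+1}\le\rho d_j+C(\sqrt{e_j}+\sqrt{e_{j+1}})|z_j|,\qquad Q_j(z_j)\le2e_j|z_j|^2+2d_j^2 .$$
The first inequality gives $\sum d_j^2\le C(d_0^2+\sum e_j)$, and (4.2) bounds $d_0$. Summing the second inequality proves the first assertion. For the last assertion, the same two inequalities give $d_j\le B\sqrt\theta\,|z_j|$ by induction, if $B=B(\gamma)$ is large and then $\theta_0$ is small. ∎

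Fix $k$, $\epsilon$ and $\beta\in(0,1)$, and put $N=\lfloor(9/\beta)^{k-1}\rfloor+1$. For dyadic $r$ define
$$E(x,r)=\inf_{\mathcal F}\sum_{y\in\mathcal F}\mathcal D(y,r),$$
where $\mathcal F$ ranges over the $\beta r$-separated $N$-point subsets of $\{d(x,\cdot)<2r\}$, and $\inf\emptyset=\infty$.

Suppose $E(x_i,r_i)\to0$. By Proposition 3.1, the blow-up limit is an $\mathrm{RCD}(0,n)$ cone with $N$ vertices whose mutual distances lie in $[\beta,4]$. By the choice of $N$, some $k+1$ of them are affinely independent points of the spine. The end of Section 3 now gives:

$(*)$ *If in addition $y_i\in\mathcal S_k^{\epsilon,\delta_ir_i}$, with $\delta_i\to0$ and $d(x_i,y_i)=O(r_i)$, then the spine has dimension exactly $k$ and contains $\lim y_i$.*

Otherwise a small ball about $\lim y_i$ would be $(k+1,\epsilon)$-symmetric.

**Lemma 4.4.** *There are $\delta,\gamma,C>0$, depending on $\epsilon$ and $\beta$, with the following property. Let $x\in\mathcal S_k^{\epsilon,\delta r}\subset M$ and $E(x,r)<\delta$. Then $T_r$ and $T_{r/2}$, with the norms based at $x$, satisfy (a) and (b) of Lemma 4.3 at the scale $r$, with $e=CE(x,r)$.*

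*Proof.* If (a) failed along a sequence with $\delta,\gamma\to0$, Lemma 4.1 would split off $\mathbb R^{k+1}$. This contradicts $(*)$.

For (b), rescale so that $r=1$, and write $E=E(x,r)$. Choose $\mathcal F$ with sum at most $2E$. Then $\lambda\le E$ by (1.5). By (1.2) and (1.4), there is a fixed power $K$ of $2$ such that
$$(1+|\nabla\varphi|^2)H_s(x,\cdot)\le CH_\tau(y,\cdot)$$
for $y\in\mathcal F$, $s\in[\frac1{16},1]$ and $\tau\in[2K^2,4K^2]$. Here $\varphi=-\log H_s(x,\cdot)$. By (1.5), for each $y\in\mathcal F$ we can choose $\tau$ in this range so that $h_y=h_{y,\tau}$ satisfies $\int G_1(h_y)\,d\nu_{y,\tau}\le CE$.

For small $\delta$ there are $y_0,\dots,y_k\in\mathcal F$ such that
$$\ell=\sum_{a=1}^kc_a(h_{y_a}-h_{y_0})\quad\text{satisfies}\quad\|\ell\|_{x,1}\ge C^{-1}\quad\text{whenever }|c|=1.$$
Indeed, along any sequence with $\delta\to0$, choose points with affinely independent limits. By Proposition 3.1, the differences $h_{y_a}-h_{y_0}$ converge modulo constants to independent linear functions. The lower bound then follows from the Poincaré inequality in (1.3).

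The terms $g$ cancel in the Hessians of these differences, so $G(\ell)\le C\sum_aG_1(h_{y_a})$. Therefore
$$\int\big[(1+|\nabla\varphi|^2)G(\ell)+\lambda|\nabla\ell|^2\big]d\nu_{x,s}\le CE,\qquad s\in[\tfrac1{16},1]. \tag{4.3}$$

Put $w=\ell-P_{1-s}\ell$. Then $(\partial_s+L)w=L\ell$, and $w=0$ at $s=1$. Use (1.1) and integrate the term $\langle\nabla w,\nabla L\ell\rangle$ by parts. Writing $G(\cdot,\cdot)$ for the bilinear form of $G$, we obtain
$$\frac d{ds}\int|\nabla w|^2d\nu_{x,s}=2\int\Big[G(w)-G(w,\ell)+\lambda\langle\nabla w,\nabla\ell-\nabla w\rangle+\mathrm{Hess}\,\ell(\nabla w,\nabla\varphi)\Big]d\nu_{x,s}.$$
By (4.3), the right side is at least
$$\int G(w)\,d\nu_{x,s}-C\int|\nabla w|^2d\nu_{x,s}-CE .$$
Multiplying by $e^{Cs}$ and integrating gives $\int_{1/16}^1\int G(w)\,d\nu_{x,s}\,ds\le CE$. By (4.3), the same bound holds for $P_{1-s}\ell=\ell-w$. Now (4.1) gives
$$\|\ell\|_{x,1}^2-\|T_{1/2}T_1\ell\|^2_{x,1/4}\le CE.$$
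So the span of the functions $\ell$ satisfies (b). ∎

For a given dyadic $R$, write $r_j=2^{-j}R$.

**Proposition 4.5.** *There is $\delta_1=\delta_1(\epsilon,\beta)>0$ with the following property. If $z\in Y$ and $E(z,R)<\delta_1$, there is a map $U:Y\to\mathbb R^k$ with $2$-Lipschitz components such that*
$$|U(x)-U(y)|\ge\tfrac12d(x,y)$$
*whenever $d(x,z)<2R$ and, for some $m\ge0$,*
$$\tfrac12r_m<d(x,y)<2r_m,\qquad x,y\in\mathcal S_k^{\epsilon,\delta_1r_m},\qquad\sum_{j\le m}E(x,r_j)<\delta_1 .$$

*Proof.* For a fixed pair $x,y$, the hypotheses pass to the approximating manifolds, with $\epsilon/2$ in place of $\epsilon$. By Arzelà-Ascoli it therefore suffices to treat manifolds.

Suppose the claim fails along a sequence with $\delta_1\to0$, and blow up at $(z_i,R_i)$. The limit splits off $\mathbb R^k$. Take $u_i$ from Lemma 4.2, and put $U_i=P_1u_i$. Its components are $2$-Lipschitz for large $i$, so some $x_i,y_i,m_i$ violate the conclusion.

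Consider the numbers $\|P_{1-4^{-j}}u_i^c\|_{x_i,2^{-j}}$. By Lemma 4.2 they tend to $|c|$ for $j=0,1$. By Lemmas 4.4 and 4.3, they also tend to $|c|$ for $j=m_i$ and $j=m_i+1$.

Now blow up at $(x_i,r_{m_i})$. By $(*)$, the limit has a $k$-dimensional spine containing the two distinct points $\lim x_i$ and $\lim y_i$. By Lemma 4.1, the rescaled maps $U_i-U_i(x_i)$ converge to the projection onto the Euclidean factor. This projection is isometric on the spine. So $|U_i(x_i)-U_i(y_i)|/d(x_i,y_i)\to1$, a contradiction. ∎

## 5. Structure of the singular set I: volume estimate and rectifiability

Both parts of Theorem 0.3 follow from one lemma. Fix $k$ and $\epsilon$, and put $c_0=4^{-2k-1}$ and $r_\infty=0$.

**Lemma 5.1.** *There are $\eta,\delta\in(0,\frac12)$ with the following property. Let $J\in\{0,1,\dots,\infty\}$. Let $\sigma$ be a finite measure on a compact set $Z\subset\mathcal S_k^{\epsilon,\delta r_J}\cap B_p(2)$ of diameter at most $R$. Put*
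$$Z_j=\Big\{y\in Z:\sum_{l\le j}\mathcal D(y,r_l)\le\delta\Big\}.$$
*Assume, for all $x\in Z$ and all finite $j\le J$:*

*(i) $\sigma(Z)\ge c_0R^k$, and $\sigma(B_x(s))\le s^k$ for $s>\delta r_J$;*

*(ii) $\sigma(B_x(r_j)\setminus Z_j)\le\eta r_j^k$.*

*Then there is $\Omega\subset Z$ with $\sigma(\Omega)>0$ such that $\sigma(B_x(r_j))\ge2\eta r_j^k$ for all $x\in\Omega$ and all finite $j\le J$. If $J=\infty$, then $\Omega$ is bi-Lipschitz to a subset of $\mathbb R^k$.*

*Proof.* Put $C_k=(8\sqrt k+4)^k$ and $\eta=c_0/(8C_k)$. If $k\ge1$, choose $\beta$ so small that $\eta/(2\beta^k)\ge N$. This is possible because $N=O(\beta^{1-k})$. If $k=0$, take $\beta=1/2$, so that $N=1$. Finally choose $\delta<\min\{\frac12,\beta,\eta\delta_1/(4N)\}$.

Call $j\le J$ *active* for $x$ if $\sigma(B_x(r_l))\ge2\eta r_l^k$ for all $l\le j$. The index $0$ is always active. Define
$$a_j(x)=\frac{2N}{\eta r_j^k}\int_{B_x(r_j)\cap Z_j}\mathcal D(y,r_j)\,d\sigma(y).$$

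If $j$ is active, then $\sigma(B_x(r_j)\cap Z_j)\ge\eta r_j^k$ by (ii). By Markov's inequality, the part of this set on which $\mathcal D(\cdot,r_j)\le a_j(x)/N$ has measure at least $\eta r_j^k/2$. By (i), a maximal $\beta r_j$-separated subset of that part has at least $N$ points. Hence
$$E(x,r_j)\le a_j(x)\quad\text{if $j$ is active for }x. \tag{5.1}$$

By Fubini's theorem and (i),
$$\int\sum_{j\le J}a_j\,d\sigma\le\frac{2N}\eta\int\sum_{j\le J}1_{Z_j}(y)\,\mathcal D(y,r_j)\,d\sigma(y)\le\frac{2N\delta}\eta\,\sigma(Z).$$
So $\Omega_0=\{x\in Z:\sum_{j\le J}a_j(x)<\delta_1\}$ has measure at least $\sigma(Z)/2$. Let $U$ be given by Proposition 4.5 at some point $z\in\Omega_0$.

Let $\Omega$ consist of the points of $\Omega_0$ for which all indices are active. For $x\in\Omega_0\setminus\Omega$, let $s_x$ be the radius of the first inactive index. Select such points in order of decreasing $s_x$, each outside the balls already selected. We obtain balls $B_{x_l}(s_l)$ that cover $\Omega_0\setminus\Omega$ and satisfy $d(x_l,x_{l'})>\max\{s_l,s_{l'}\}$ for $l\ne l'$.

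If $r_m/2<d(x_l,x_{l'})\le r_m$, then $m$ is active for $x_l$. By (5.1) and Proposition 4.5, the Euclidean balls of radius $s_l/4$ about the points $U(x_l)$ are disjoint. They lie in a ball of radius $(2\sqrt k+1)R$, so $\sum s_l^k\le C_kR^k$. Consequently
$$\sigma(\Omega_0\setminus\Omega)\le2\eta\sum s_l^k\le\tfrac14c_0R^k,$$
and $\sigma(\Omega)>0$. If $J=\infty$, Proposition 4.5 applies to every pair of distinct points of $\Omega$. ∎

*Proof of Theorem 0.3.* We first prove the volume estimate. For an integer $q\ge0$, let $n_q$ be the supremum of $(r/R)^k\,\#\mathcal F$ over all $Y$, all dyadic $r\le R$, and all $r$-separated sets $\mathcal F\subset\mathcal S_k^{\epsilon,r}\cap B_p(2)$ such that
$$\mathrm{diam}\,\mathcal F\le R,\qquad\sum_{r\le s\le R}\mathcal D(x,s)<q\delta\quad\text{for all }x\in\mathcal F .$$
Then $n_0=0$. We claim that $n_{q+1}\le C(1+n_q)$.

Take $\mathcal F,r,R$ admissible for $q+1$. Passing to a subset and a smaller radius, we may assume that $\Xi=(r/R)^k\,\#\mathcal F$ is maximal among all pairs $(\mathcal F',R')$ with $\mathcal F'\subset\mathcal F$, $R'\in[r,R]$ dyadic and $\mathrm{diam}\,\mathcal F'\le R'$.

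If $\delta R<r$, doubling gives $\Xi\le C$. Otherwise let $J$ be the largest index with $\delta r_J\ge r$. Let $\sigma$ give mass $4^{-k}r^k/\Xi$ to each point of $Z=\mathcal F$. The maximality of $\Xi$ gives (i).

A point of $Z\setminus Z_j$ satisfies $\sum_{r\le s\le r_{j+1}}\mathcal D<q\delta$. Covering $B_x(r_j)$ by boundedly many sets of diameter at most $r_{j+1}$, we get
$$\sigma(B_x(r_j)\setminus Z_j)\le Cn_q\,r_j^k/\Xi .$$
So either $\Xi\le Cn_q/\eta$, or (ii) holds. In the second case, Lemma 5.1 gives a point $x$ with $\sigma(B_x(r_J))\ge2\eta r_J^k$. Since $r_J<2r/\delta$, this ball contains boundedly many points of $\mathcal F$, and so $\Xi\le C$. This proves the claim.

Take $q>C_*/\delta$. By (1.6), every $r$-separated subset of $\mathcal S_k^{\epsilon,r}\cap B_p(2)$ then has at most $Cr^{-k}$ points. The bounds on $\mathcal H^n$ and $\mathcal H^k$ follow.

We turn to rectifiability. Theorem 0.2 gives $\mathcal S_k=\bigcup_{\epsilon>0}\mathcal S_k^{\epsilon,0}$. By exhaustion, it suffices to find a bi-Lipschitz piece of positive measure in any Borel set $Z'\subset\mathcal S_k^{\epsilon,0}\cap B_p(1)$ with $\mathcal H^k(Z')>0$.

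Let $\omega_k$ be the volume of the Euclidean unit $k$-ball. A set of finite $\mathcal H^k$-measure has upper density in $[2^{-k},1]$ at almost all of its points [Fe, 2.10.19]. After replacing $Z'$ by a compact subset of positive measure, we may therefore assume that for some $s_0>0$ and all $x\in Z'$,
$$\sum_{s\le s_0}\mathcal D(x,s)\le\delta,\qquad\mathcal H^k(Z'\cap B_x(s))\le2\omega_ks^k\quad(s\le s_0).$$
Choose $x_0\in Z'$ and a small $s<s_0/4$ such that $Z=Z'\cap B_{x_0}(s)$ has measure at least $2^{-k-1}\omega_ks^k$. Take a dyadic $R\in[2s,4s)$ and $\sigma=2^{-k-1}\omega_k^{-1}\mathcal H^k|_Z$. Then (i) holds with $J=\infty$, and $Z_j=Z$ for all $j$. Lemma 5.1 supplies the required piece. ∎

## 6. Structure of the singular set II: volume convergence and codimension two

We adapt the degree argument of [Co] and [CC2], which is also used in [WZ].

**Lemma 6.1.** *Suppose a blow-up sequence converges to $\mathbb R^n$ with a multiple of Lebesgue measure. Let $U_i=P_2b_i$, with $b_i$ as in Lemma 4.2. There are sets $\Omega_i\subset B_{x_i}(1)$, with $\mathrm{vol}(B_{x_i}(1)\setminus\Omega_i)\to0$, on which the Gram matrix of $dU_i$ tends uniformly to the identity.*

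*For fixed $K$ and large $i$, each $y\in\Omega_i$ is the only preimage of $U_i(y)$ in $B_{x_i}(K)$. Moreover, $\mathrm{vol}(B_{x_i}(1))\to\omega_n$.*

*Proof.* For $y\in B_{x_i}(1)$, $|c|=1$ and $\rho\le1$, (1.3) and Lemma 4.2 give
$$|\nabla U_i^c|(y)\le\|P_{1-\rho^2}u_i^c\|_{y,\rho}\le\|u_i^c\|_{y,1}=1+o(1). \tag{6.1}$$
Since also $|\nabla U_i^c|^2\rightharpoonup1$, the Gram matrices converge to the identity in measure. This gives $\Omega_i$.

Suppose $U_i(y_i)=U_i(y_i')$, where $y_i\in\Omega_i$ and $y_i'\in B_{x_i}(K)\setminus\{y_i\}$. Then $\rho_i=d(y_i,y_i')\to0$. By (6.1), Lemma 4.1 applies at $(y_i,\rho_i)$ with $k=n$. So the rescaled maps converge to an isometry, a contradiction.

Thus $U_i|_{B_{x_i}(1)}$ has degree one modulo $2$ over $B_0(1-o(1))$. The area formula on $B_{x_i}(1)$, with (6.1), gives $\liminf\mathrm{vol}(B_{x_i}(1))\ge\omega_n$. The area formula on $\Omega_i$, where $U_i$ is injective, gives $\limsup\mathrm{vol}(\Omega_i)\le\omega_n$. ∎

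**Lemma 6.2.** *A cone as in Proposition 3.1 that splits off $\mathbb R^{n-1}$ is $\mathbb R^n$.*

*Proof.* By the splitting theorem, the only alternative is a half-space. Suppose this occurs. Let $b_i$ have $1$-Lipschitz components and converge to the inclusion of the half-space in $\mathbb R^n$. Let $q_i$ converge to an interior point of norm $1$.

Choose $s_i\to0$ so slowly that $b_i$ distorts distances on $B_{x_i}(4)$ by $o(s_i)$, and that Lemma 6.1 applies to $s_i^{-1}(b_i-b_i(q_i))$ at $(q_i,s_i)$. Put $U_i=P_{2s_i^2}b_i$. Then $|U_i-b_i|\le Cs_i$, so the fibres of $U_i$ in $B_{x_i}(3)$ have diameter at most $Cs_i$.

By Lemma 6.1, some regular value in $B_0(2)$ has exactly one preimage in $B_{x_i}(3)$. The degree modulo $2$ is constant over $B_0(2)$. But $U_i$ omits points of $B_0(2)$ outside the half-space, a contradiction. ∎

Because of Proposition 0.6(b), the estimate for $Y\setminus\mathcal R$ needs a further argument. Let $a(x,r)$ be $r^{-1}$ times the pointed Gromov-Hausdorff distance from $B_x(r)$ to the Euclidean $r$-ball. The next lemma follows an idea of [CN2].

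**Lemma 6.3.** *Given $\alpha>0$ and $0<\epsilon\le\epsilon_0(\alpha)$, there are $\delta,C>0$ with the following property. Let $r\le R$ be dyadic, and let $\mathcal F\subset Y$ be $r$-separated with diameter less than $4R$. Suppose each $x\in\mathcal F$ satisfies $a(x,r)>\epsilon/2$, and*
$$a(x,s)<3\epsilon,\qquad\mathcal D(x,s)<\delta\qquad\text{for all dyadic }s\in[r,R].$$
*Then $\#\mathcal F\le C(R/r)^{n-2+\alpha}$.*

*Proof.* The hypotheses are open, so we may work on a manifold. Rescale so that $R=1$, and normalize $f$ to vanish at a point of $\mathcal F$.

Take $k=n$ in Lemma 4.3. Condition (a) holds with a uniform $\gamma$, by the bound $k\le n$ in Lemma 4.1. As $\epsilon,\delta\to0$, the blow-up limits at the scales in question are $\mathbb R^n$, by Proposition 3.1. So Lemma 4.2 gives (b), with all $e_j$ below any prescribed $\theta$. It also gives one map $u=P_1b$ such that $\|u^c\|_{x,1}$ and $\|T_1u^c\|_{x,1/2}$ are as close to $1$ as we wish, for all $x\in\mathcal F$ and $|c|=1$.

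Put $u_s=P_{1-s}u$. For $\theta=\theta(\alpha)$ small, the last part of Lemma 4.3 gives $\|u^c_{r^2}\|^2_{x,r}\ge r^\alpha|c|^2/2$.

Since $a(x,r)>\epsilon/2$, the map $T_r$ decreases the squared norm of some $u^c_{r^2}$ by a definite fraction, depending on $\epsilon$. Otherwise we could orthonormalize the components and apply Lemma 4.1 with $k=n$. By (4.1), for each $x\in\mathcal F$,
$$\int_{r^2/4}^{r^2}\!\int\sum_{l=1}^nG(u^l_s)\,H_s(x,\cdot)\,d\mu\,ds\ge C^{-1}r^\alpha. \tag{6.2}$$

For these $s$, (1.2) gives $\sum_{x\in\mathcal F}H_s(x,y)\le Cr^{-n}e^{-d(y,\mathcal F)^2/10}$. Also $u_s=P_{2-s}b$ has globally bounded $\nabla u_s$ and $Lu_s$. Integrating (1.1) against a squared cutoff therefore gives $\int_BG(u^l_s)\,d\mu\le C\mu(B)$ on every unit ball $B$. Summing (6.2) over $\mathcal F$ yields $r^\alpha\,\#\mathcal F\le Cr^{2-n}$. ∎

*Proof of Theorem 0.4.* Lemma 6.2 gives $\mathcal S_{n-1}=\mathcal S_{n-2}$.

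Let $\mathrm v_\infty$ be any subsequential limit of the Riemannian measures. By Theorem 0.3, $Y=\mathcal S_n$ is $n$-rectifiable. So $\mathcal H^n(B_x(r))/(\omega_nr^n)\to1$ almost everywhere [Ki]. Almost every point also has a Euclidean tangent cone. Along the corresponding radii, Lemma 6.1 gives $\mathrm v_\infty(B_x(r))/(\omega_nr^n)\to1$. Lebesgue differentiation now shows that $\mathrm v_\infty=\mathcal H^n$.

It remains to estimate $Y\setminus\mathcal R$. Fix $\alpha>0$, $\epsilon\le\epsilon_0(\alpha)$, and a large power $K$ of $2$. For dyadic $s_0$ put
$$Z=\{x\in B_p(1):\mathcal D(x,s)<\delta\text{ for all dyadic }s\le s_0\}.$$
These sets exhaust $B_p(1)$ as $s_0\to0$. By Proposition 3.1 and Lemma 6.2, we can choose $\delta$ so small that Lemma 6.3 applies and the following hold for $x\in Z$ and dyadic $r\le s_0$:

* $|a(x,s)-a(x,r)|<\epsilon/2$ for $r\le s\le Kr$;
* if $a(x,r)\ge\epsilon$, then no $B_x(s)$ with $r\le s\le2r$ is $(n-1,\epsilon')$-symmetric, where $\epsilon'=\epsilon'(\epsilon)$ does not depend on $K$.

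Put $Z(r)=\{x\in Z:a(x,r)\ge\epsilon\}$ for $r<s_0$, and $Z(s_0)=Z$. Let $N(r)$ be the largest size of an $r$-separated subset of $Z(r)$. For $r\le s_0/K$ and $x\in Z(r)$, let $R$ be the smallest dyadic radius in $[Kr,s_0]$ with $x\in Z(R)$. There are two cases.

If $a(x,r)\ge2\epsilon$, then $R=Kr$, and $x$ lies in $\mathcal S_{n-2}^{\epsilon',1/K}$ of the rescaled space $R^{-1}Y$. By Theorem 0.3, an $R$-ball contains at most $CK^{n-2}$ such $r$-separated points.

If $a(x,r)<2\epsilon$, then $a(x,s)<3\epsilon$ for all dyadic $s\in[r,R]$, and Lemma 6.3 applies.

Since $Z(R)$ is covered by $N(R)$ balls of radius $R$, we obtain
$$N(r)\le C\sum_{Kr\le R\le s_0}N(R)\,(R/r)^{n-2+\alpha},$$
with $C$ independent of $K$. Choose $K$ so that $CK^{-\alpha}\le1-2^{-\alpha}$. Induction then gives $N(r)\le Br^{-(n-2+2\alpha)}$ for some finite $B$. So the set of points lying in infinitely many $Z(r)$ has dimension at most $n-2+2\alpha$.

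By Theorem 0.2, each $x\notin\mathcal R$ has $\limsup a(x,r)>0$ along dyadic $r\to0$. Take a countable union over $s_0$ and $\epsilon$, and then let $\alpha\to0$. ∎

## 7. Appendix 1

*Proof of Theorem 0.5.* Write $T=\mathrm{Ric}^f$. The contracted Bianchi identity gives
$$\nabla Lf=2\,\mathrm{div}_fT-\nabla\,\mathrm{tr}\,T .$$
Put $V=2T(\nabla f)-(\mathrm{tr}\,T)\nabla f$. Then (1.1) becomes
$$\tfrac12L|\nabla f|^2=|\mathrm{Hess}f|^2+T(\nabla f,\nabla f)-2\langle T,\mathrm{Hess}f\rangle+(\mathrm{tr}\,T)(\Delta f-|\nabla f|^2)+\mathrm{div}_fV.$$
So $w=1+|\nabla f|^2$ satisfies
$$Lw\ge|\mathrm{Hess}f|^2-Cw+2\,\mathrm{div}_fV,\qquad|V|\le C\sqrt w. \tag{7.1}$$

Fix a unit ball $B$, and normalize $f$ to vanish at its centre. Let $\chi$ be a Lipschitz cutoff in $B$ that equals $1$ on $\frac12B$. Testing (7.1) with $\chi^4$ gives
$$\int\chi^4|\mathrm{Hess}f|^2d\mu\le C\int\chi^2w\,d\mu .$$
On the other hand, $\int\chi^4|\nabla f|^4d\mathrm v=-\int f\,\mathrm{div}(\chi^4|\nabla f|^2\nabla f)\,d\mathrm v$. Since $|f|\le A$ on $B$, Young's inequality gives
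$$\int\chi^4|\nabla f|^4d\mu\le C\int\chi^4|\mathrm{Hess}f|^2d\mu+C\mu(B).$$
Together these yield $\int\chi^4w^2d\mu\le C\mu(B)$. Doubling and Poincaré give a local Sobolev inequality, so Moser iteration in (7.1) bounds $w$ on $\frac14B$. This is the gradient estimate.

With this estimate, two results of [ZZ2] apply to uniformly noncollapsed sequences. The singular set of a limit has dimension at most $n-4$ (Theorem 1.5 there). Almost Euclidean volume of a small ball gives a lower bound for the $W^{1,q}$ harmonic radius at its centre, for $q>2n$ (Theorem 1.2 there).

We claim that $Y\setminus\mathcal R\subset\mathcal S_{n-4}^{\epsilon,0}$ for a uniform $\epsilon$. Otherwise, rescalings of limit spaces about nonregular points converge to a cone $\mathbb R^{n-3}\times C(Z)$. This cone is again a limit of the same kind, so the dimension bound forces it to be $\mathbb R^n$. Theorem 0.4 and the harmonic radius bound then make those points regular, a contradiction. Theorem 0.3 finishes the proof. ∎

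## 8. Appendix 2

*Proof of Proposition 0.6.* Put $t=\log r$, and let primes denote derivatives in $t$. Consider
$$g=dr^2+r^2e^{2w(t)}g_{S^{n-1}},$$
where $w<0$ is smooth, bounded in $C^2$, and constant for $t\ge0$. Put $q=w''+w'+w'^2$. Define $f$ by $f=0$ for $t\ge0$ and
$$f'(t)=-(n-1)\int_t^\infty e^{t-s}q(s)\,ds .$$
Then $f''-f'=(n-1)q$, which says that the radial eigenvalue of $\mathrm{Ric}^f$ vanishes. The tangential eigenvalue is $r^{-2}$ times
$$(n-2)\big(e^{-2w}-(1+w')^2\big)-q+f'(1+w'). \tag{8.1}$$
Integrating the equation for $f$ gives, for $t\le0$,
$$f(t)=(n-1)\int_t^0w'^2\,ds+O(1). \tag{8.2}$$

If $w$ is constant near $-\infty$, we can smooth the tip as follows. Near the tip the warping function is $ar$ with $0<a<1$, and $f=c+br$. Choose a concave $\psi$ with $\psi(s)=\sin s$ near $0$ and $\psi(s)=a(s+s_0)$ for $s\ge1$. Choose $\chi$ constant near $0$, and equal to $s$ from some point inside the interval on which $\psi=\sin$. With $r=\rho(s+s_0)$, use for $s\le1$ the warping function $\rho\psi(s)$ and the potential $c+b\rho(\chi(s)+s_0)$.

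In this region $\mathrm{Hess}f=O(\rho^{-1})$, while the tangential Ricci curvature is at least $C^{-1}\rho^{-2}$. The radial Ricci curvature is nonnegative, and it equals $(n-1)\rho^{-2}$ wherever the radial Hessian of $f$ is nonzero. So $\mathrm{Ric}^f\ge0$ there for small $\rho$.

In both constructions below, $w$ differs from a constant on a sequence of disjoint intervals tending to $-\infty$. We obtain $M_i$ by keeping the first $i$ of them and smoothing the tip. Since $w$ is bounded, the sequence is noncollapsed.

(a) Let $w=-B+\sum_jw_0(t+t_j)$, where $w_0\in C_c^\infty(0,1)$ is nonzero, $t_1>1$, and the gaps $t_{j+1}-t_j>1$ tend to infinity. For large $B$, (8.1) is positive. If the $t_j$ grow fast enough, (8.2) gives the required bounds on $f_i$. Along the radii $e^{-t_j}$, the tangent cone at the tip is
$$dr^2+r^2e^{2(w_0(\log r)-B)}g_{S^{n-1}}.$$
This space is nonflat and smooth away from the tip, so only the tip could be a vertex. The areas of the spheres about the tip are not proportional to $r^{n-1}$. Hence it is not a metric cone.

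(b) Let $w=-e^\zeta$, where $\zeta\le0$ goes from $0$ to $-j$ and back on the $j$-th interval, and vanishes elsewhere. Make the intervals so long that $|\zeta'|,|\zeta''|\le\theta$ and $\int\zeta'^2<\infty$. Then $|w'|$, $|q|$ and $|f'|$ are at most $C\theta|w|$. So (8.1) is at least $(2(n-2)-C\theta)|w|$, which is positive for small $\theta$. By (8.2), the $f_i$ are uniformly bounded. The tangent cones at the tip include $\mathbb R^n$ and the cone over the sphere of radius $1/e$. ∎

## References

[ABS] G. Antonelli, E. Bruè, D. Semola, Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces, Anal. Geom. Metr. Spaces 7 (2019).

[AH] L. Ambrosio, S. Honda, New stability results for sequences of metric measure spaces with uniform Ricci bounds from below, in *Measure Theory in Non-Smooth Spaces*, De Gruyter, 2017.

[BGHZ] C. Brena, N. Gigli, S. Honda, X. Zhu, Weakly non-collapsed RCD spaces are strongly non-collapsed, J. Reine Angew. Math. 794 (2023).

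[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[CC1] J. Cheeger, T. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).

[CC2] J. Cheeger, T. Colding, On the structure of spaces with Ricci curvature bounded below I, J. Differential Geom. 46 (1997).

[CJN] J. Cheeger, W. Jiang, A. Naber, Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below, Ann. of Math. 193 (2021).

[CMT] G. Carron, I. Mondello, D. Tewodrose, Limits of manifolds with a Kato bound on the Ricci curvature, Geom. Topol. 28 (2024).

[CN1] J. Cheeger, A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, Invent. Math. 191 (2013).

[CN2] J. Cheeger, A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, Ann. of Math. 182 (2015).

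[Co] T. Colding, Ricci curvature and volume convergence, Ann. of Math. 145 (1997).

[DG] G. De Philippis, N. Gigli, From volume cone to metric cone in the nonsmooth setting, Geom. Funct. Anal. 26 (2016).

[DS] G. David, S. Semmes, *Singular Integrals and Rectifiable Sets in $\mathbb R^n$*, Astérisque 193 (1991).

[EKS] M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, Invent. Math. 201 (2015).

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Gi] N. Gigli, The splitting theorem in non-smooth context, arXiv:1302.5555.

[GMS] N. Gigli, A. Mondino, G. Savaré, Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows, Proc. London Math. Soc. 111 (2015).

[HC] *Bi-Lipschitz heat coordinates and $L^1$-curvature estimates for Ricci flows*, arXiv:2612.28094.

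[Ja] M. Jaramillo, Fundamental groups of spaces with Bakry-Emery Ricci tensor bounded below, arXiv:1309.6685.

[JLZ] R. Jiang, H. Li, H. Zhang, Heat kernel bounds on metric measure spaces and some applications, Potential Anal. 44 (2016).

[Ki] B. Kirchheim, Rectifiable metric spaces: local structure and regularity of the Hausdorff measure, Proc. Amer. Math. Soc. 121 (1994).

[Li] X.-D. Li, Perelman's entropy formula for the Witten Laplacian on Riemannian manifolds via Bakry-Emery Ricci curvature, Math. Ann. 353 (2012).

[Ni] L. Ni, The entropy formula for linear heat equation, J. Geom. Anal. 14 (2004).

[NV] A. Naber, D. Valtorta, Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps, Ann. of Math. 185 (2017).

[Sa] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[WW] G. Wei, W. Wylie, Comparison geometry for the Bakry-Emery Ricci tensor, J. Differential Geom. 83 (2009).

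[WZ] F. Wang, X. H. Zhu, Structure of spaces with Bakry-Émery Ricci curvature bounded below, arXiv:1304.4490.

[ZZ1] Q. S. Zhang, M. Zhu, New volume comparison results and applications to degeneration of Riemannian metrics, arXiv:1605.09420.

[ZZ2] Q. S. Zhang, M. Zhu, Bounds on harmonic radius and limits of manifolds with bounded Bakry-Émery Ricci curvature, arXiv:1705.10071.
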